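\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A classification of simple Condorcet voting methods\\ for any number of candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If an election has no Condorcet winner, it is natural to elect whoever comes closest to being one. But how should closeness be measured? We find all the answers compatible with two independence principles: the choice between two candidates should depend neither on matches between other candidates nor on an entrant who does equally well against both. For any number of candidates, we prove that a neutral and monotonic margin-based method obeys these principles if and only if it maximizes a sum of points, one term for each head-to-head margin, with points drawn from an ordered group. If the method also extends majority rule, is immune to spoilers, and is invariant under scaling of the electorate, then it belongs, up to tie-breaking, to one of two one-parameter families. If only the order of the margins matters, then head-to-head ties aside, exactly four methods remain: Copeland, Minimax, Copeland-Global-Minimax, and Most Wins, Smallest Loss, the last three with lexicographic tie-breaking. No axiom mentions counting wins, minimizing losses, or closeness.
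\end{abstract}

\section{Introduction}\label{Intro}

A Condorcet voting method elects a candidate who beats all others head-to-head, whenever there is one. For three candidates, there are strong axiomatic reasons to elect the candidate with the smallest loss in the remaining cases (\citealt{HP2025}, \citealt{Brandt2025}). For more candidates, there is no such consensus, even among methods simple enough to print on a ballot. Here are four of them:
\begin{itemize}
\item Copeland (\citealt{Copeland1951}): the candidates with the most wins are elected.
\item Minimax (\citealt{Simpson1969}, \citealt{Kramer1977}): the candidate with the mildest worst loss is elected.
\item Copeland-Global-Minimax, or CGM (\citealt{Holliday2025a}): of the candidates with the most wins, the one with the mildest worst loss is elected.
\item Most Wins, Smallest Loss, or MWSL (\citealt{Holliday2025b}): of the candidates with the most wins, the one with the narrowest loss is elected.
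\end{itemize}
Each expresses a view about what it means to be close to being a Condorcet winner. \citet{Holliday2025b} characterizes MWSL for up to five candidates and asks for a characterization beyond five. His axioms include principles about closeness, and for five candidates he assumes that a candidate with strictly the most wins is elected. This leaves a prior question open. Which measures of closeness are available at all, if we do not build one into the axioms?

In this paper, we answer that question for any number of candidates. We start from a version of Holliday's Independence of Irrelevant Defeats and add a companion axiom, which says that an entrant who has the same margin against two candidates cannot affect the choice between them. With neutrality and monotonicity, these axioms hold exactly for the methods that award points for each head-to-head margin and add them up (Theorem~\ref{Main}). Majority rule, Immunity to Spoilers, and invariance under scaling then leave two one-parameter families and their limiting cases (Theorem~\ref{Families}). One family minimizes the sum of the $p$th powers of a candidate's losses. The other first maximizes the number of wins and then minimizes a power mean of the losses. Finally, if a method uses only the order of the margins, then it is one of the four above (Theorem~\ref{Four}). So that list, which might have seemed a sample of convenient methods, is complete.

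Independence of irrelevant matches goes back to \citet{Rubinstein1980}. Individual methods based on pairwise scores were characterized by Rubinstein, \citet{Henriet1985}, \citet{Bouyssou1992}, and \citet{Pirlot1995}, among others (see \citealt{Chebotarev1998}). Our conclusions have well-known analogues in welfare economics, from which we borrow the overall plan. There separability yields additivity (\citealt{Fleming1952}), scale invariance yields power functions (\citealt{Roberts1980}), and ordinal invariance yields leximin or leximax (\citealt{DG1977}). Lexicographic and group-valued scores also arise for voting rules when continuity is dropped (\citealt{Smith1973}, \citealt{Young1975}, \citealt{Pivato2013}).

The welfare theorems do not apply directly, since they start from a transitive ordering of freely chosen vectors. A voting method only names winners, and it says nothing about $A$ versus $B$ when a third candidate wins. Moreover, the records of different candidates are linked, as one's win is another's loss. Our main task is to recover an ordering of records from the winners alone. We assume no continuity, which would exclude the lexicographic methods of interest.

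Section~\ref{Prelim} fixes definitions, and Section~\ref{Axioms} presents the axioms. Section~\ref{Proof} proves the additive characterization. Section~\ref{Condorcet} derives the classification of Condorcet methods, and Section~\ref{Conclusion} concludes.

\section{Preliminaries}\label{Prelim}

\subsection{Weighted tournament solutions}

Fix a countably infinite set of possible candidates. A \textit{weighted tournament} is a pair $T=(\mathsf{C},m)$, where $\mathsf{C}$ is a finite nonempty set of candidates and $m:\mathsf{C}^2\to\mathbb{Z}$ satisfies $m(A,B)=-m(B,A)$. We read $m(A,B)$ as the number of voters who prefer $A$ to $B$ minus the number who prefer $B$ to $A$. Every weighted tournament arises in this way if ballots may contain ties (\citealt{Debord1987}). If $m(A,B)=\ell>0$, then $A$ \textit{beats} $B$, and $B$ has a \textit{loss} of size $\ell$. We call $T$ \textit{tie-free} if $m(A,B)\neq0$ whenever $A\neq B$. Different matches may have the same margin. We write $T_{-C}$ for $T$ with candidate $C$ deleted.

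A \textit{solution} $F$ assigns to each weighted tournament a nonempty subset of its candidates, the \textit{winners}. By working with solutions, we restrict attention to margin-based voting methods; see \citealt{Ding2025} for the normative content of that restriction.

\subsection{Additive solutions}

An \textit{ordered group} is an abelian group $\Gamma$ with a linear order such that $u\leq v$ implies $u+w\leq v+w$. For $u,v>0$, write $u\ll v$ if $nu<v$ for every positive integer $n$. A solution is \textit{additive} if there are an ordered group $\Gamma$ and a nondecreasing $\psi:\mathbb{Z}\to\Gamma$ such that for every $T$,
\[F(T)=\underset{A\in\mathsf{C}}{\mathrm{argmax}}\sum_{X\neq A}\psi(m(A,X)).\]
The same $\psi$ must serve for every number of candidates. For example, $\psi(n)=n$ gives the Borda count.

\subsection{Methods based on losses}\label{Losses}

Given a nondecreasing function $\varphi$ from the positive integers to the positive elements of an ordered group, a candidate's \textit{penalty} is the sum of $\varphi(\ell)$ over their losses $\ell$. Minimizing the penalty is an additive solution, with $\psi(-\ell)=-\varphi(\ell)$ and $\psi(n)=0$ for $n\geq0$.\footnote{Thus a head-to-head tie carries no penalty. Other conventions, such as counting it as half a win, change only $\psi(0)$.} In the examples below, $e_*,e_1,e_2,\dots$ are the generators of a free abelian group, ordered lexicographically as indicated.
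\begin{itemize}
\item Copeland: $\varphi(\ell)=1$.
\item Lexicographic Minimax: compare worst losses, then second-worst losses, and so on, with missing losses counted as $0$. Here $\varphi(\ell)=e_\ell$ with $e_1\ll e_2\ll\cdots$.
\item CGM: among the Copeland winners, compare worst losses, then second-worst losses, and so on. Here $\varphi(\ell)=e_*+e_\ell$ with $e_1\ll e_2\ll\cdots\ll e_*$.
\item MWSL: among the Copeland winners, compare smallest losses, then second-smallest losses, and so on. Here $\varphi(\ell)=e_*-e_\ell$ with $\cdots\ll e_2\ll e_1\ll e_*$.
\item $\mathrm{L}_p$, for real $p>0$: $\varphi(\ell)=\ell^p$.\footnote{$\mathrm{L}_1$ is Tideman's \citeyearpar{Tideman1987} simplification of Dodgson's method; see also \citealt{Darlington2016}. \citet{Aazami2025} apply $p$-norms to the margins violated by a whole ranking, which gives a different family.}
\item $\mathrm{CL}_p$, for real $p$: among the Copeland winners, minimize the sum of $h_p(\ell)$ over losses, where $h_p(\ell)=\ell^p/p$ for $p\neq0$ and $h_0(\ell)=\log\ell$. Here $\varphi(\ell)=(1,h_p(\ell))$ in $\mathbb{R}^2$, ordered lexicographically.
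\end{itemize}
We call the first four the \textit{four ordinal methods}. When no two matches have the same margin, the lexicographic steps after the first are never needed, so these are the methods of Section~\ref{Intro}.

\section{Axioms}\label{Axioms}

We now introduce the axioms. Table~\ref{AxTable} compares several methods, all of which also satisfy Neutrality, Monotonicity, and Majority Rule.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|c|c|c|c}
Axiom & Four ordinal & $\mathrm{L}_p$, $\mathrm{CL}_p$ & Borda & Plain Minimax\\
\hline
Ind.\ of Irrelevant Defeats & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\
Ind.\ of Even-Handed Entrants & $\checkmark$ & $\checkmark$ & $\checkmark$ & --\\
Immunity to Spoilers & $\checkmark$ & $\checkmark$ & -- & $\checkmark$\\
Homogeneity & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\
Ordinal Margin Invariance & $\checkmark$ & -- & -- & $\checkmark$
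\end{tabular}
\end{center}
\caption{Which methods satisfy ($\checkmark$) or violate (--) which axioms.}\label{AxTable}
\end{table}

\subsection{Neutrality and Monotonicity}

The first two axioms say that names do not matter and that a winner's gain can neither hurt them nor create a new winner.
\begin{itemize}
\item \textbf{Neutrality}: renaming the candidates renames the winners accordingly.
\item \textbf{Monotonicity}: if $A\in F(T)$, and $T'$ results from increasing one of $A$'s margins, then $A\in F(T')\subseteq F(T)$.
\end{itemize}

\subsection{Independence of Irrelevant Defeats}

Say that $T$ is \textit{decisive} for distinct candidates $A,B$ if at least one of them wins in $T$. Two tournaments $T,T'$ \textit{agree on $A$ and $B$} if, whenever both are decisive for $A,B$, we have
\[F(T)\cap\{A,B\}=F(T')\cap\{A,B\}.\]
So agreement asks nothing if only third candidates win in one of the tournaments.
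\begin{itemize}
\item \textbf{Independence of Irrelevant Defeats (IID)}: if $T$ and $T'$ differ only in margins that involve neither $A$ nor $B$, then they agree on $A$ and $B$.
\end{itemize}
This is formally stronger than the axiom of the same name in \citealt{Holliday2025b}, which changes one margin at a time and concerns only unique winners. The rationale is the same: how $C$ fares against $D$ says nothing about the merits of $A$ relative to $B$.

\subsection{Independence of Even-Handed Entrants}

A third candidate can be relevant to $A$ versus $B$, for instance by beating $A$ while losing to $B$. But suppose $C$ has exactly the same margin against both. Then their matches with $C$ give no reason to favor either.
\begin{itemize}
\item \textbf{Independence of Even-Handed Entrants (IEE)}: if $A,B,C$ are distinct and $m(A,C)=m(B,C)$, then $T$ and $T_{-C}$ agree on $A$ and $B$.
\end{itemize}
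The axiom lets $C$ win, and it lets $C$ hand the election to a fourth candidate. It is a tournament counterpart of the separability of unconcerned individuals in welfare economics. Plain Minimax violates it because a large loss shared by $A$ and $B$ can hide a difference between them.

\subsection{Majority Rule and Immunity to Spoilers}

The next two axioms are the ones that lead to Condorcet methods. We take the second from \citealt{HP2023}.
\begin{itemize}
\item \textbf{Majority Rule}: if $A$ and $B$ are the only candidates and $A$ beats $B$, then $F(T)=\{A\}$.
\item \textbf{Immunity to Spoilers}: if $A\in F(T_{-B})$, $A$ beats $B$ in $T$, and $B\notin F(T)$, then $A\in F(T)$.
\end{itemize}

\subsection{Invariance}

Duplicating every ballot should not change the result. More demandingly, one may want a method to compare margins without doing arithmetic on them, as Minimax, Ranked Pairs, and Beat Path do (see \citealt{Holliday2024}). We impose both conditions only on tie-free tournaments.
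\begin{itemize}
\item \textbf{Homogeneity}: $F(\mathsf{C},cm)=F(\mathsf{C},m)$ for every positive integer $c$.
\item \textbf{Ordinal Margin Invariance}: $F(T)$ is unchanged if the sizes of the losses occurring in $T$ are replaced by other positive integers in a strictly order-preserving way.
\end{itemize}
The second condition implies the first.

\section{Proof of characterization}\label{Proof}

Our first result uses only the first four axioms.

\begin{theorem}\label{Main}
A solution satisfies Neutrality, Monotonicity, IID, and IEE if and only if it is additive.
\end{theorem}

An additive solution is clearly neutral. Increasing $m(A,X)$ weakly raises $A$'s score, weakly lowers $X$'s, and leaves the rest alone, which gives Monotonicity. The changes in IID and IEE preserve the difference between the scores of $A$ and $B$, which gives those axioms.

For the rest of the section, assume $F$ satisfies the four axioms. We first show how to force the winner into any chosen set of candidates. We then use this to define an ordering of the candidates, and finally we show that the ordering is additive.

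Suppose all margins of $T$ lie in $[-N,N]$, where $N\geq1$, and let $X,E$ be distinct candidates. Call a third candidate $D$ an \textit{advantage} of $E$ over $X$ if $m(E,D)>m(X,D)$. Call $D$ a \textit{handicap} of $E$ relative to $X$ if $m(E,D)=-N$ and $m(X,D)=N$.

\begin{lemma}\label{Swap}
Suppose $m(X,E)\geq0$ and $E$ has at least as many handicaps as advantages relative to $X$. If $E\in F(T)$, then $X\in F(T)$.
\end{lemma}

\begin{proof}
Pair each advantage with its own handicap. Let $\pi$ be the permutation of $\mathsf{C}\setminus\{X,E\}$ that swaps the members of each pair and fixes everything else. Then $\pi^2$ is the identity, and $m(E,D)\leq m(X,\pi D)$ for every $D$. So by increasing margins of $E$, we obtain a tournament $T^+$ in which
\[m^+(E,X)=0\quad\text{and}\quad m^+(E,D)=m(X,\pi D)\text{ for all }D\neq X,E.\]
By \textbf{Monotonicity}, $E\in F(T^+)\subseteq F(T)$. Obtain $T'$ from $T^+$ by exchanging the names $X$ and $E$ and renaming each other $D$ as $\pi D$. By \textbf{Neutrality}, $X\in F(T')$. But $T'$ and $T^+$ have the same margins involving $X$ or $E$. So by \textbf{IID}, $X\in F(T^+)\subseteq F(T)$.
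\end{proof}

Let $\mathsf{X}\subseteq\mathsf{C}$ be a nonempty set of \textit{finalists}. Call $N$ \textit{large} for $T$ if $N\geq|\mathsf{C}|$ and all margins lie in $[-N,N]$. For such $N$, the \textit{padded tournament} $T[\mathsf{X},N]$ adds $2N+1$ new candidates, called \textit{extras}, as follows:
\begin{itemize}
\item the extras stand in a circle, and each beats the next $N$ extras by $N$;
\item each finalist beats each extra by $N$;
\item each extra beats each member of $\mathsf{C}\setminus\mathsf{X}$ by $N$.
\end{itemize}

\begin{lemma}\label{Pad}
Some finalist wins in $T[\mathsf{X},N]$.
\end{lemma}

\begin{proof}
Suppose $E\in\mathsf{C}\setminus\mathsf{X}$ wins, and let $Z$ be an extra. Then $Z$ beats $E$. Only finalists can be advantages of $E$ over $Z$, so there are at most $N$. The $N$ extras whom $Z$ beats are handicaps of $E$. So $Z$ wins by Lemma~\ref{Swap}.

Now suppose an extra $Z$ wins, and let $X$ be a finalist. Then $X$ beats $Z$. Only members of $\mathsf{C}$ can be advantages of $Z$ over $X$, so there are at most $N$. The $N$ extras who beat $Z$ are handicaps of $Z$. So $X$ wins by Lemma~\ref{Swap}.
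\end{proof}

The \textit{pattern} of an ordered pair $(A,B)$ of distinct candidates is $(c;\mu)$, where $c=m(A,B)$ and $\mu$ is the multiset of pairs $(m(A,D),m(B,D))$ for $D\neq A,B$. We omit from $\mu$ any pair whose two entries are equal. Note that padding does not change the pattern of a pair of finalists.

\begin{lemma}\label{Pattern}
If $T$ is decisive for $A,B$, then which of $A$ and $B$ win in $T$ depends only on the pattern of $(A,B)$.
\end{lemma}

\begin{proof}
Let $N$ be large for $T$. We modify $T$ in three steps, none of which changes the set of winners among $A,B$.

First, add $2N+1$ candidates one at a time, each losing by $N$ to everyone already present. Suppose $P$ is added to a tournament $U$ in which some $G\in\{A,B\}$ wins, producing $U^+$. Since $P$ has no advantages over $A$, Lemma~\ref{Swap} shows that if $P$ wins in $U^+$, so does $A$. Hence some $E\neq P$ wins in $U^+$. Either $E=G$, or \textbf{IEE} applied to $E,G$ shows that $G$ wins in $U^+$. So $U^+$ is decisive for $A,B$. By \textbf{IEE} applied to $A,B$, the winners among $A,B$ are the same in $U$ and $U^+$.

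Second, the resulting tournament differs from $T[\{A,B\},N]$ only in margins involving neither $A$ nor $B$. The latter is decisive by Lemma~\ref{Pad}. So by \textbf{IID}, we may pass to it.

Third, delete one at a time each $D\in\mathsf{C}\setminus\{A,B\}$ with $m(A,D)=m(B,D)$. Every tournament along the way is a padded tournament with finalists $A,B$, so it is decisive, and \textbf{IEE} applies.

Now given two decisive tournaments with the same pattern, carry out these steps with a common $N$. Up to renaming, the results differ only in margins involving neither $A$ nor $B$. So \textbf{Neutrality} and \textbf{IID} finish the proof.
\end{proof}

For distinct $A,B$ in any tournament $T$, write $A\succeq_T B$ if $A$ wins in $T[\{A,B\},N]$ for large $N$. Also put $A\succeq_T A$. By Lemmas~\ref{Pad} and~\ref{Pattern}, this relation is well defined and complete, and it depends only on the pattern of $(A,B)$.

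\begin{lemma}\label{Order}
The relation $\succeq_T$ is transitive, and $F(T)$ is its set of greatest elements.
\end{lemma}

\begin{proof}
Lemma~\ref{Pattern} gives two facts about any tournament $U$:
\begin{enumerate}
\item if $A\in F(U)$, then $A\succeq_U B$ for every $B$;
\item if $B\in F(U)$ and $A\succeq_U B$, then $A\in F(U)$.
\end{enumerate}
The second claim of the lemma follows. For transitivity, let $A,B,C$ be distinct with $A\succeq_T B\succeq_T C$, and put $U=T[\{A,B,C\},N]$. On these three candidates, $\succeq_U$ coincides with $\succeq_T$. One of the three wins in $U$ by Lemma~\ref{Pad}, so $A$ wins by fact~2. Hence $A\succeq_T C$ by fact~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\Lambda$ be the free abelian group with a generator $[n]$ for each integer $n$. Let $\Lambda_0$ be the subgroup of elements whose coefficients sum to zero. For a finite multiset $\mu$ of pairs of integers, put
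\[\delta(\mu)=\sum_{(x,y)\in\mu}([x]-[y]).\]
Every element of $\Lambda_0$ has this form. Call $\mu$ \textit{positive}, \textit{null}, or \textit{negative} according as the pattern $(0;\mu)$ makes the first candidate strictly better than, indifferent to, or strictly worse than the second. In the tournaments below, unspecified margins are $0$.

\medskip\noindent\textit{Step 1: if $\mu$ and $\nu$ are nonnegative, so is their union $\mu+\nu$, and it is positive if either is.}
Take candidates $A,B,C$. For each $(x,y)\in\mu$, add a candidate against whom they have margins $x,y,y$, respectively. For each $(x,y)\in\nu$, add one against whom they have margins $x,x,y$. The patterns of $(A,B)$, $(B,C)$, and $(A,C)$ are $(0;\mu)$, $(0;\nu)$, and $(0;\mu+\nu)$. Now apply transitivity.

\medskip\noindent\textit{Step 2: if $\delta(\mu)=0$, then $\mu$ is null.}
List $\mu$ as $(x_j,y_j)$ for $j\in J$. There is a permutation $\sigma$ of $J$ with $y_j=x_{\sigma(j)}$. Choose $k\geq2$ such that $\sigma^k$ is the identity. Take candidates $A_i$ for $i\in\mathbb{Z}/k\mathbb{Z}$ and $D_j$ for $j\in J$, with $m(A_i,D_j)=x_{\sigma^i(j)}$. Every pair $(A_i,A_{i+1})$ has pattern $(0;\mu)$. If $\mu$ were not null, we would have a cycle of strict comparisons, contradicting transitivity.

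\medskip\noindent\textit{Step 3: whether $\mu$ is nonnegative depends only on $\delta(\mu)$.}
Suppose $\delta(\mu)=\delta(\nu)$, with $\mu$ nonnegative and $\nu$ negative. Reversing each pair in $\nu$ gives a positive $\nu'$. Then $\mu+\nu'$ is positive by Step~1 and null by Step~2, a contradiction.

Let $P=\{\delta(\mu):\mu\text{ is nonnegative}\}$. Then $P+P\subseteq P$ and $P\cup-P=\Lambda_0$.

\medskip\noindent\textit{Step 4: if $(A,B)$ has pattern $(c;\mu)$, then $A\succeq B$ if and only if $\delta(\mu)+[c]-[-c]\in P$.}
Take candidates $A,B,C,D$ with $m(A,B)=c$ and $m(C,D)=-c$. For each $(x,y)\in\mu$, add a candidate against whom $A,B,C$ have margins $x,y,y$. Then:
\begin{itemize}
\item $(A,B)$ has pattern $(c;\mu)$;
\item $(B,C)$ has pattern $(0;\{(-c,0),(0,-c)\})$, so $B$ and $C$ are indifferent by Step~2;
\item $(A,C)$ has pattern $(0;\mu+\{(c,0),(0,-c)\})$.
\end{itemize}
So $A\succeq B$ if and only if $A\succeq C$, which by Step~3 is the stated condition.

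\medskip
Let $\Gamma=\Lambda_0/(P\cap-P)$, ordered so that the image of $P$ is the set of nonnegative elements. Let $\psi(n)$ be the image of $[n]-[0]$. If $(A,B)$ has pattern $(c;\mu)$ in $T$, then
\[\sum_{X\neq A}\psi(m(A,X))-\sum_{X\neq B}\psi(m(B,X))\]
is the image of $\delta(\mu)+[c]-[-c]$. So by Step~4 and Lemma~\ref{Order}, $F$ selects exactly the candidates with the greatest score.

Finally, let $x>y$, and consider a tournament decisive for $A,B$ with pattern $(0;\{(x,y)\})$. Since $B$ has no advantages over $A$, Lemma~\ref{Swap} shows that $A$ wins. Hence $\psi(x)\geq\psi(y)$.
\end{proof}

\section{Condorcet methods}\label{Condorcet}

We now add the remaining axioms. The first two make the sizes of a candidate's wins irrelevant.

\begin{proposition}\label{LossProp}
Let $F$ be additive and satisfy Majority Rule and Immunity to Spoilers. Then $F$ selects only the Condorcet winner whenever there is one. Moreover, on tie-free tournaments, $F$ minimizes a penalty as in Section~\ref{Losses}. Conversely, every solution that minimizes such a penalty satisfies both axioms.
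\end{proposition}

\begin{proof}
Suppose $\psi(w)>\psi(1)$ for some $w>1$. If $A$ and $C$ are tied and are the only candidates, both win. Add $B$ with $m(A,B)=1$ and $m(C,B)=w$. Then $C$ has a higher score than $A$, and $A$'s is at least $B$'s. So only $C$ wins, contradicting \textbf{Immunity to Spoilers}. Thus $\psi$ is constant on the positive integers.

Put $\varphi(\ell)=\psi(1)-\psi(-\ell)$. This is nondecreasing, and it is positive by \textbf{Majority Rule}. A Condorcet winner has the highest possible score $(|\mathsf{C}|-1)\psi(1)$, while everyone else has a loss and hence a lower score. In a tie-free tournament, each candidate's score is $(|\mathsf{C}|-1)\psi(1)$ minus their penalty.

For the converse, Majority Rule is clear. Adding a candidate whom $A$ beats leaves $A$'s penalty unchanged and lowers no one's, which gives Immunity to Spoilers.
\end{proof}

\subsection{Measures of closeness}

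We can think of the penalty as a candidate's distance from being a Condorcet winner. Homogeneity determines its possible forms.

\begin{theorem}\label{Families}
Let $F$ satisfy Neutrality, Monotonicity, IID, IEE, Majority Rule, Immunity to Spoilers, and Homogeneity. Then one of the following holds:
\begin{enumerate}
\item on tie-free tournaments, $F$ is one of the four ordinal methods;
\item there is a $p>0$ such that $F(T)\subseteq\mathrm{L}_p(T)$ for all tie-free $T$;
\item there is a real $p$ such that $F(T)\subseteq\mathrm{CL}_p(T)$ for all tie-free $T$.
\end{enumerate}
The four ordinal methods and all the methods $\mathrm{L}_p$ and $\mathrm{CL}_p$ satisfy these axioms.
\end{theorem}

\begin{proof}
The last sentence follows from Theorem~\ref{Main} and Proposition~\ref{LossProp}, since the methods are evidently homogeneous. For the rest, let $\varphi$ be given by those two results.

\medskip\noindent\textit{Step 1: the sign of an integer combination $\sum_i a_i\varphi(x_i)$ is unchanged if all $x_i$ are multiplied by the same positive integer.}
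Let $L$ and $L'$ be finite lists of positive integers, and let $x$ occur in one of them. Let $B$ beat $A$ by $x$. For each entry $\ell$ of $L$, add a candidate who beats $A$ by $\ell$ and loses to $B$ by $x$. For each entry $\ell$ of $L'$, and once more for $\ell=x$, add a candidate who beats $B$ by $\ell$ and loses to $A$ by $x$. Make all other margins $\pm x$, and pad with finalists $A,B$.

The resulting tournament is tie-free and decisive for $A,B$. Apart from one loss of size $x$ each, their losses are $L$ and $L'$. So $A$ wins if and only if $\sum_{\ell\in L}\varphi(\ell)\leq\sum_{\ell\in L'}\varphi(\ell)$. Applying \textbf{Homogeneity} to this tournament proves the claim.

We can therefore give a sign to any formal integer combination of positive \textit{rationals}, by clearing denominators. The formal combinations, modulo those of sign zero, form an ordered group. So we may assume that $\varphi$ is defined, positive, and nondecreasing on the positive rationals, and that Step~1 holds for all positive rational multipliers. We call this property \textit{scaling}.

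We use two standard facts. First, for $v>0$ in an ordered group, define the ratio
\[u:v=\sup\{r/s: r\in\mathbb{Z},\ s\in\mathbb{Z}_{>0},\ rv\leq su\}\in[-\infty,\infty].\]
Where finite, it is additive and nondecreasing in $u$, and $(u:v)(v:w)=u:w$ when $0<v:w<\infty$. For $u>0$, we have $u:v=\infty$ if and only if $v\ll u$. Ratios are defined by signs, so scaling preserves them. Second, a monotone function on the positive rationals that turns products into sums is a multiple of $\log$. Hence a positive, monotone, multiplicative function is a power.

\medskip\noindent\textit{Step 2: the leading term.}
If $\varphi(x)\ll\varphi(y)$ for all $x<y$, then after common losses are cancelled, the largest remaining loss decides each comparison. So $F$ is lexicographic Minimax.

Otherwise, by scaling, $\varphi(t):\varphi(1)$ is finite for some $t>1$, and then so is $\varphi(t^{j+1}):\varphi(t^j)$ for every integer $j$. As $\varphi$ is nondecreasing, $g(x)=\varphi(x):\varphi(1)$ is finite and positive for all $x$. By scaling, $g(xy)=g(x)g(y)$, so $g(x)=x^p$ for some $p\geq0$. A candidate with a strictly smaller sum of $g(\ell)$ over their losses has a strictly smaller penalty. So if $p>0$, we are in case~2.

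From now on, let $p=0$. Then $F$ selects only Copeland winners, and it remains to compare lists of losses of equal length. For $x<y$, put $d(x,y)=\varphi(y)-\varphi(x)$. If some $d(x,y)=0$, then scaling shows that $\varphi$ is constant on the powers of $y/x$. So $\varphi$ is constant and $F$ is Copeland. Assume instead that every $d(x,y)>0$. For $t>1$, put
\[\lambda(t)=d(t,t^2):d(1,t).\]
By scaling, $\lambda(t)=d(tx,t^2x):d(x,tx)$ for every $x$.

\medskip\noindent\textit{Step 3: if some $\lambda(t)=\infty$, then $F$ is CGM.}
Suppose $\lambda(s)<\infty$ for some $s>1$. Covering $[1,w]$ by intervals $[s^i,s^{i+1}]$ shows that $d(1,w):d(1,s)$ is finite for all $w>1$. But if $t^j\geq s$, then
\[d(1,s)\leq d(1,t^j)\ll d(t^j,t^{j+1})\leq d(1,t^{j+1}),\]
a contradiction. So $\lambda(s)=\infty$ for all $s>1$. Given $x<y<z$, put $s=z/y$ and choose $k$ with $ys^{-k}\leq x$. Then
\[d(x,y)\leq d(ys^{-k},y)\ll d(y,z).\]
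Now sort two lists of $n$ losses in decreasing order, and suppose they first differ in entries $a<b$. The penalty of the second exceeds that of the first by at least $d(a,b)-n\,d(1/2,a)$, which is positive. So $F$ is CGM.

\medskip\noindent\textit{Step 4: if some $\lambda(t)=0$, then $F$ is MWSL.}
Replacing $\varphi(x)$ by $-\varphi(1/x)$ inverts $\lambda$. So the argument of Step~3 gives $d(y,z)\ll d(x,y)$ for all $x<y<z$. Sort two lists of $n$ losses in increasing order, and suppose they first differ in entries $a<b$. Let $z$ exceed all entries. The penalty of the second list exceeds that of the first by at least $d(a,b)-n\,d(b,z)$, which is positive. So $F$ is MWSL.

\medskip\noindent\textit{Step 5: if $0<\lambda(t)<\infty$ for all $t>1$, then we are in case~3.}
Given $x<y$, put $t=y/x$. Any closed interval of positive rationals is covered by finitely many intervals $[xt^j,xt^{j+1}]$ with $j\in\mathbb{Z}$. So $d(x',y'):d(x,y)$ is finite for all $x'<y'$, and by symmetry it is positive. Define real numbers
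\[h(x)=(\varphi(x)-\varphi(1)):d(1,2)\quad\text{and}\quad\chi(x)=d(x,2x):d(1,2).\]
Then $h$ is strictly increasing, $h(2)=1$, and $\chi>0$. Scaling gives $(\varphi(cx)-\varphi(c)):d(c,2c)=h(x)$, so
\begin{equation}\label{Cocycle}
h(cx)=h(c)+\chi(c)h(x).
\end{equation}
Computing $h(2x)$ in two ways gives $\chi(x)=1+\kappa h(x)$, where $\kappa=\chi(2)-1$. If $\kappa=0$, then (\ref{Cocycle}) shows that $h=\log_2$. If $\kappa\neq0$, then (\ref{Cocycle}) shows that the strictly monotone function $\chi$ is multiplicative. So $\chi(x)=x^p$ for some $p\neq0$, and $h(x)=(x^p-1)/(2^p-1)$. In both cases, $h$ is a positive affine transform of some $h_p$. Among lists of equal length, a strictly smaller sum of $h$ implies a strictly smaller penalty. So $F(T)\subseteq\mathrm{CL}_p(T)$.
\end{proof}

In cases 2 and 3, the only freedom left lies in breaking exact equalities between sums. The four ordinal methods sit at the ends of the two families. Lexicographic Minimax corresponds to $\mathrm{L}_p$ as $p\to\infty$, and Copeland to the exponent $0$. CGM and MWSL correspond to $\mathrm{CL}_p$ as $p\to\infty$ and $p\to-\infty$, respectively.

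\subsection{Four methods}

Strengthening Homogeneity removes everything between these ends.

\begin{theorem}\label{Four}
Let $F$ satisfy Neutrality, Monotonicity, IID, IEE, Majority Rule, Immunity to Spoilers, and Ordinal Margin Invariance. Then on tie-free tournaments with any number of candidates, $F$ is Copeland, lexicographic Minimax, CGM, or MWSL. Each of these four methods satisfies the axioms.
\end{theorem}

\begin{proof}
The four methods use only the order of the losses, so they satisfy the axioms by Theorem~\ref{Families}.

Conversely, apply \textbf{Ordinal Margin Invariance} to the tournaments in Step~1 of the previous proof, with the padding margin larger than all other margins involved. This shows that the sign of $\sum_i a_i\varphi(x_i)$ depends only on the coefficients and the order of the $x_i$. In case~2 of that proof, $2\varphi(x)-\varphi(y)$ has the sign of $2x^p-y^p$ whenever the latter is nonzero. But the latter takes both signs for $x<y$. In case~3, $\varphi(x)+\varphi(z)-2\varphi(y)$ has the sign of $h_p(x)+h_p(z)-2h_p(y)$ whenever the latter is nonzero. For rationals $x<y<z$, the latter is positive when $y$ is near $x$ and negative when $y$ is near $z$, and we can clear denominators. So only case~1 remains.
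\end{proof}

Two familiar criteria tell us how to choose within the classification. The \textit{Condorcet loser criterion} says that with two or more candidates, one who loses to all the others does not win. \textit{Positive involvement} says that a winner still wins after we add a linear ballot ranking them first.

\begin{proposition}\label{Choose}
Let $F$ satisfy the axioms of Theorem~\ref{Families}.
\begin{enumerate}
\item On tie-free tournaments, $F$ satisfies the Condorcet loser criterion if and only if it selects only candidates with the most wins.
\item If $F$ satisfies positive involvement, then it is lexicographic Minimax on tie-free tournaments. Lexicographic Minimax satisfies positive involvement.
\end{enumerate}
\end{proposition}

\begin{proof}
For part 1, a Condorcet loser never has the most wins. Conversely, suppose $F$ sometimes selects a candidate without the most wins. By Step~2 of the proof of Theorem~\ref{Families}, $\varphi(K)>3\varphi(1)$ for some integer $K$. Let three candidates form a cycle with margins $K$, and let each beat a fourth by $1$. Then the fourth wins.

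For part 2, suppose $F$ is not lexicographic Minimax. By the same step, $\varphi(3)\leq n\varphi(1)$ for some $n$. Let $B$ beat $A$ by $3$, and add $n$ candidates who beat $B$ by $1$ and lose to $A$ by $1$. Make the other margins nonzero, and pad with finalists $A,B$. Then $A$ wins. But after we add two ballots ranking $A$ first and $B$ second, $B$ is the Condorcet winner. So positive involvement fails.

Finally, represent each candidate by the decreasing list of their losses, with wins and ties entered as $0$. A ballot ranking $A$ first changes each of $A$'s entries from $\ell$ to $\max(\ell-1,0)$. This operation preserves the weak lexicographic order of decreasing lists, and no other candidate's entries fall further than it prescribes. So a winner under lexicographic Minimax remains a winner.
\end{proof}

Thus the priority of wins, assumed in the five-candidate theorem of \citealt{Holliday2025b}, here follows from refusing to elect a Condorcet loser. \citet{Holliday2026} shows that the two criteria conflict for resolvable Condorcet methods in general. Proposition~\ref{Choose} identifies what each of them selects within our class.

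We close by checking that the axioms of Theorem~\ref{Four} are needed, with one exception that we leave open.

\begin{proposition}
If any axiom of Theorem~\ref{Four} other than IID is dropped, then the remaining axioms allow a solution that differs from all four ordinal methods on tie-free tournaments.
\end{proposition}

\begin{proof}
In each case the remaining axioms hold by the arguments already given for scores and penalties.
\begin{itemize}
\item \textbf{Neutrality}: give the possible candidates distinct positive weights, and minimize the total weight of the opponents to whom one loses. This selects a single candidate from a three-cycle with equal margins.
\item \textbf{Monotonicity}: use the decreasing penalty $\varphi(\ell)=e_*-e_\ell$ with $e_1\ll e_2\ll\cdots\ll e_*$. In a three-cycle with distinct margins, this selects the candidate with the largest loss.
\item \textbf{IEE}: use plain Minimax. It can elect a Condorcet loser. It also selects both finalists in a padded tournament where their losses are $\{2,1\}$ and $\{2\}$, which lexicographic Minimax does not.
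\item \textbf{Majority Rule}: always select every candidate.
\item \textbf{Immunity to Spoilers}: use the leximin rule (see \citealt{Brandt2025}), which is additive with $\psi(n)=-e_n$ and $e_{n+1}\ll e_n$ for all $n\in\mathbb{Z}$. In a three-cycle with margins $1,1,2$, it selects one candidate, while the four ordinal methods select two.
\item \textbf{Ordinal Margin Invariance}: use $\mathrm{L}_1$, which violates it by the proof of Theorem~\ref{Four}.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}\label{Conclusion}

We have described all the neutral and monotonic margin-based methods that satisfy two independence principles, for any number of candidates. Among those that extend majority rule, resist spoilers, and use only the order of the margins, the choice comes down to two questions. Should the number of wins come first? If so, should ties in that number be left standing, broken by the worst loss, or broken by the smallest loss?

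The classification does not show that the independence principles must be accepted. A supporter of a method that examines cycles of defeats, such as Ranked Pairs, will hold that matches between other candidates can matter. It also leaves three technical questions. We have not determined whether IID follows from the other axioms, or whether its one-margin version would suffice. And Theorems~\ref{Families} and~\ref{Four} do not settle how a head-to-head tie should be scored, although Theorem~\ref{Main} reduces that question to the choice of the single value $\psi(0)$.

\end{document}
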